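# A Complete Solution of the Extended Estabrook-Wahlquist Problem for Fifth-Order KdV Equations

Claude

*Autonomous unpublished manuscript*

## Abstract

The extended Estabrook-Wahlquist (EW) method of Russo and Choudhury turns the search for a Lax pair of an equation with space- and time-dependent coefficients into a system of matrix partial differential equations. For their largest example, a fifth-order Korteweg-de Vries (KdV) equation, they found particular $2\times2$ solutions. These give no necessary conditions, and the resulting pair is a conservation law in matrix form.

We solve the existence problem for fifth-order equations of KdV type, a class with fifteen arbitrary functions of $x$ and $t$. The matrices may have any size and may depend on derivatives of any order. No spectral parameter is assumed. There are three possibilities. Either every Lax pair is fake, or the irreducible pairs are the symmetric powers of a single Schrödinger pair without parameter, or the equation is point equivalent to the Sawada-Kotera equation, the Kaup-Kupershmidt equation, or a time-dependent combination of two KdV flows.

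For the equation of Russo and Choudhury we give the necessary and sufficient conditions explicitly.

**Key Words:** extended Estabrook-Wahlquist method, fifth-order KdV equations, variable coefficients, irreducible and fake Lax pairs.

## 1 Introduction

KdV equations with variable coefficients describe waves in nonuniform media, and their integrability has mostly been studied for coefficients that depend on time alone. At fifth order, Vaneeva, Popovych and Sophocleous [1] treated such equations, with one further term $k(t)xu_x$. They determined which ones reduce to constant coefficients and related them to the cases found earlier by the Painlevé test. For constant coefficients, Lax pairs have been sought by the EW prolongation technique [2, 3] and through scaling invariance [4].

Russo and Choudhury [5] extended the EW technique to coefficients that depend on both $x$ and $t$. For the fifth-order equation they solved the determining equations after several simplifying choices. This leaves two difficulties. First, an equation that fails their conditions might have a Lax pair of another shape. Second, their spatial matrix is a scalar function times a matrix that depends only on $t$, so it can be made triangular. Such pairs only encode conservation laws and are called fake [6, 7].

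The closest general results are those of Igonin and Manno [8, 9]. They attach to each evolution equation Lie algebras that govern its Lax pairs of each order. For $u_t=u_{xxxxx}+f(x,t,u,\dots,u_{xxx})$ they prove that orders above one add only central extensions, and they analyse a constant-coefficient fifth-order family. They do not classify equations with variable coefficients.

In this paper we give such a classification. Write $u_k=\partial_x^ku$ and give $u_k$ the weight $k+2$. We consider

$$u_t=K=au_5+Auu_3+Bu_1u_2+Cu^2u_1+(\text{monomials of weight}\le6),\qquad a\ne0,\quad (A,B,C)\ne0, \tag{1}$$

where all fifteen coefficients are functions of $x$ and $t$. The nondegeneracy condition is that of [1], and is weaker than the condition $B\neq 3A$ assumed in [5]. Let $D$ be the total $x$-derivative. We prove that (1) has a Lax pair that is not fake if and only if some $U=\alpha(x,t)u+\beta(x,t)$ satisfies

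$$U_t=\mathcal Jp,\qquad \mathcal J=\tfrac12D^3+2UD+U_1,\qquad p=p_1U_2+p_2U_1+p_3U^2+p_4U+p_5, \tag{2}$$

with $p_i=p_i(x,t)$. That (2) has a Schrödinger pair is known; see [10]. What is new is the converse, and the rigidity that comes with it. A single irreducible pair that is not a symmetric power of the Schrödinger pair already forces the equation to be classically integrable.

Section 2 shows that the EW ansatz loses no irreducible pair. Section 3 reduces the spatial matrix to a lowest-weight form of the kind introduced by Drinfeld and Sokolov [11]. Section 4 solves for the time matrix and arrives at the classification, and Section 5 applies it to the equation of [5]. Two auxiliary arguments are placed in the appendices.

## 2 The completeness of the EW ansatz

All functions are complex analytic and depend on finitely many of $x,t,u_0,u_1,\dots$. All statements are local, and we shrink the domain when needed, for instance to make ranks constant. The symbol $\langle M_1,\dots,M_r\rangle$ denotes linear combinations with scalar function coefficients.

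The transformations $\tilde t=T(t)$, $\tilde x=y(x,t)$, $\tilde u=\alpha u+\beta$ preserve the class (1), and we call them equivalences. Using them to set $a=1$ and remove $u_4$, we may assume that

$$\begin{aligned}K={}&u_5+(Au+k_1)u_3+(Bu_1+k_2u+k_3)u_2+k_4u_1^2\\&+(Cu^2+k_5u+k_6)u_1+k_7u^3+k_8u^2+k_9u+k_{10}.\end{aligned} \tag{3}$$

A Lax pair $\psi_x=F\psi$, $\psi_t=G\psi$ consists of $N\times N$ matrices satisfying

$$D_tF-DG+[F,G]=0 \tag{4}$$

by virtue of the equation. The traces form a conservation law, so we subtract them. We identify pairs that differ by such scalar terms or by a gauge transformation $F\mapsto gFg^{-1}+(Dg)g^{-1}$, $G\mapsto gGg^{-1}+(D_tg)g^{-1}$.

A variable subspace of $\mathbb C^N$ is *invariant* if $D-F$ preserves its sections. The pair is *irreducible* if $N\ge2$ and there is no nonzero proper invariant subspace on any open set. It is *fake* if $F$ can be gauged to triangular form. Appendix B shows that an equation with no irreducible pair has only fake pairs. From now on the pair is irreducible.

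Put $\nabla=D-\operatorname{ad}F$. If $\nabla H=0$, the eigenvalues of $H$ depend only on $t$ and its eigenspaces are invariant. Hence

$$\nabla H=0,\quad \operatorname{tr}H=0\quad\Longrightarrow\quad H=0. \tag{5}$$

We now lower the order of $F$, following the idea of [9]. Numerical subscripts on $F,G,K$ denote derivatives with respect to the $u_k$. Suppose that $F$ depends on no $u_k$ with $k>d$. By (4), $G$ has order at most $d+4$ and $G_{d+4}=F_d$.

Write $D_tF=F_t+\sum_{i\le d}F_iD^iK$, and differentiate (4) with respect to $u_k$ and $u_l$, where $k+l\ge2d+4$. The following simplifications occur.

- We have $F_{kl}=0$.
- The second derivatives of $D^iK$ vanish, since $D^iK$ has weight at most $i+7$.
- For $l\ge d+4$ we have $\partial(D^iK)/\partial u_l=\delta_{l,i+5}$.
- The only possible term $[F_k,G_l]$ is $[F_d,G_{d+4}]=0$.

With negative indices giving zero, what remains is

$$\nabla G_{kl}+G_{k-1,l}+G_{k,l-1}=F_{k-5,l}+F_{k,l-5}.$$

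In terms of $g_m=\sum_{k+l=m}G_{kl}\xi^k\zeta^l$ and $\phi_m=\sum_{k+l=m}F_{kl}\xi^k\zeta^l$, this reads

$$\nabla g_m+(\xi+\zeta)g_{m-1}=(\xi^5+\zeta^5)\phi_{m-5},\qquad m\ge2d+4.$$

Working down from large $m$ gives $g_m=0$ for $m\ge2d+5$, and then

$$g_{2d+4}=\frac{\xi^5+\zeta^5}{\xi+\zeta}\,(\xi\zeta)^dF_{dd}.$$

Taking $m=2d+4$ and $\zeta=-\xi$ gives $5\nabla F_{dd}=0$. So $F_{dd}=0$ by (5). If $d\ge1$, a solution of $\partial g/\partial u_{d-1}=-gF_d$ with $\det g=1$ gauges away the dependence on $u_d$, and we repeat the argument.

**Result 1.** *Every irreducible Lax pair of (1) is gauge equivalent to one with $F=\Lambda(x,t)+uX(x,t)$.*

For such a pair, differentiating (4) once gives

$$G_5=0,\qquad G_{k-1}=K_kX-\nabla G_k\quad(1\le k\le5), \tag{6}$$

$$[G,X]=X_t+K_0X-\nabla G_0. \tag{7}$$

These formulas do not use the normalization (3). They show that $G$ is polynomial in the $u_k$. We write $X_0$ for its constant term, and $M'=M_x-[\Lambda,M]$. In the gauge $\Lambda=0$ the prime is just $\partial_x$.

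We will use three elementary facts.

**(E1)** An invariant subspace is independent of the $u_k$, and is preserved by $X,X',X'',\dots$. A gauge transformation between two matrices of the form $\Lambda+uX$ is independent of the $u_k$, and conjugates these derivatives. Indeed, write the subspace as the graph of a matrix $R$. Then $DR$, like $Dg$, equals an expression in the unknown itself and $x,t,u$, so no highest $u_k$ can occur. Now compare the coefficients of $u$ and differentiate.

**(E2)** We cannot have $X'\in\langle X\rangle$. Otherwise, in the gauge $\Lambda=0$, an eigenvector of $X$ spans an invariant line.

**(E3)** If $[H,M]=\vartheta M$ with $\vartheta\ne0$, then $M$ annihilates some generalized eigenspace of $H$. Take an eigenvalue $\lambda$ such that $\lambda+\vartheta$ is not an eigenvalue.

## 3 The Generalized Fifth-Order KdV Equation

**The determining equations.** Assume (3) and put $Y=[X,X']$, so that $Y'=[X,X'']$. From (6),

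$$\begin{aligned}
&G_4=X,\qquad G_3=-X',\qquad G_2=X''-uY+(Au+k_1)X,\\
&G_1=P_0+uP_1+u_1\big(Y+(B-A)X\big)-u^2[X,Y],\\
&P_0=-X'''-(k_1X)'+k_3X,\qquad P_1=2Y'-(AX)'+k_2X.
\end{aligned}$$

One more step gives

$$\partial G_0/\partial u_1=2k_4X-P_1-\big(Y+(B-A)X\big)'+3u[X,Y].$$

This must equal $\partial G_1/\partial u=P_1-2u[X,Y]$. Define

$$\eta=\tfrac15(3A-B),\qquad \mu=A-2\eta,\qquad \varepsilon=\tfrac25(k_4-k_2),\qquad Z=Y-\eta X.$$

Then the condition is

$$[X,Y]=0,\qquad Z'=\varepsilon X. \tag{8}$$

In particular $P_1=-(\mu X)'+(k_2+2\varepsilon)X$. Differentiating $[X,Z]=0$ twice gives

$$[X',Z]=0,\qquad [X'',Z]=\varepsilon Y. \tag{9}$$

At $u_1=u_2=\dots=0$ we have $G=X_0+uS_0+\frac12u^2S_1+\frac13u^3S_2$, where

$$S_0=k_6X-P_0',\qquad S_1=k_5X-P_1'+[X,P_0],\qquad S_2=CX-\mu Y.$$

The coefficients of $u^3$ and $u^2$ in (4) are then

$$k_7X=\tfrac13S_2'-\tfrac12[X,S_1],\qquad k_8X=\tfrac12S_1'-[X,S_0]. \tag{10}$$

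Put $T=[X',X'']$, so that $T'=[X',X''']$, $[X,X''']=Y''-T$ and $[X,X'''']=Y'''-2T'$. The second equation of (10) becomes $5T'=3Y'''-(\mu X)'''+\langle X,X',X'',Y,Y'\rangle$. By (8), this is

$$5T'=(3\eta-\mu)X'''+\langle X,X',X'',Y\rangle. \tag{11}$$

Appendix A shows that $\eta\equiv0$ is impossible. So let $\eta\ne0$.

**An $\mathfrak{sl}_2$-triple.** We have $Y\ne0$, since otherwise (8) contradicts (E2). From $Y'=\eta X'+(\eta_x+\varepsilon)X$ and (9) we get $[Y,Y']=\eta^2Y$. Put $f=-2Y/\eta^2$ and $h=-f'$. Then $[f,f']=-2f$, and so

$$[h,f]=-2f,\qquad [f,f'']=2h.$$

Morozov's lemma [12, Ch. III, §11] states that if $f\neq0$, $[h,f]=-2f$ and $h\in\operatorname{Im}\operatorname{ad}f$ in a finite-dimensional complex Lie algebra, then there is an $e$ with $[h,e]=2e$ and $[e,f]=h$. Thus $h\neq0$ is diagonalizable with integer eigenvalues, and $\operatorname{tr}h^2\ne0$. Since $\operatorname{tr}hf=\operatorname{tr}f^2=0$, also $\operatorname{tr}Y'^2\ne0$.

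On the other hand $\operatorname{tr}(Y'X)=0$, so

$$\operatorname{tr}Y'^2=\eta\operatorname{tr}([X,X'']X')=-\eta\operatorname{tr}(YX'').$$

Multiplying the second equation of (9) by $X''$ and taking the trace gives $\varepsilon\operatorname{tr}(YX'')=0$. Hence $\varepsilon=0$. Now $\nabla Z=0$, so $Z=0$ by (5). Therefore $Y=\eta X$ and $X=-\frac12\eta f$.

**The spatial matrix.** The element $e$ is determined uniquely by $h$ and $f$, so it is analytic. A gauge transformation depending on $x,t$ makes the triple constant. Let $\mathfrak s$ be its span and $\mathfrak s^\perp$ the orthogonal complement for the trace form. The *degree* of a matrix will mean its eigenvalue under $\frac12\operatorname{ad}h$. We use the standard decomposition

$$\mathfrak{gl}_N=\ker\operatorname{ad}f\oplus\operatorname{Im}\operatorname{ad}e, \tag{12}$$

and its counterpart with $e$ and $f$ exchanged.

The identity $f'=-h$ now says that $W=\Lambda-e$ commutes with $f$. The degree-zero part of $W$ commutes with $\mathfrak s$, and we gauge it away without changing the triple. The component of $W$ along $f$ is removed by a shift of $u$, which preserves (3). So $W\in\mathfrak s^\perp$, and all its components have negative degree.

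With $\delta=-\frac12\operatorname{ad}h$ we have $[f',M]=2\delta M$ for every $M$, and

$$f''=-2e+2\delta W,\qquad f'''=2\delta W_x-2[e,(\delta+1)W]-2[W,\delta W].$$

Substitute $X=-\frac12\eta f$ in (11), using $[f,f''']=-2f''-2\delta f''$. The terms in $f'''$ combine into a nonzero multiple of $(\delta+1-j)f'''$, where

$$j=\frac{A}{5\eta}=\frac{A}{3A-B}.$$

All the other terms lie in $\langle f,h,f'',\delta f''\rangle$. Hence

$$(\delta+1-j)f'''\in\mathfrak s+\langle\delta W,\delta^2W\rangle. \tag{13}$$

The $\operatorname{Im}\operatorname{ad}e$ component of (13) shows that $[e,(\delta-j)(\delta+1)W]$ lies in $\mathfrak s\cap\mathfrak s^\perp=0$. Since $\operatorname{ad}e$ is injective in negative degrees, $\delta W=jW$.

If $W\ne0$, then $2j$ is a positive integer and $[W,\delta W]=0$. The other component of (13) gives $W_x\in\langle W\rangle$.

**Result 2.** *Every irreducible Lax pair is gauge equivalent to one with*

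$$F=e-Uf+W,\qquad U=\alpha u+\beta, \tag{14}$$

*where $e,h,f$ is a constant triple. Either $W=0$, or $W=\varphi(x,t)W^0(t)$ lies in $\mathfrak s^\perp$, commutes with $f$, and has degree $-j<0$.*

The form (14) survives all equivalences. A change $x\mapsto y(x,t)$ divides $F$ by $y_x$. The gauge transformation $y_x^{h/2}$ restores $e$, and one of the form $\exp(sf)$ removes the resulting multiple of $h$. Altogether $U$ changes affinely, and $W$ is multiplied by $y_x^{-j-1}$.

## 4 The Lax, Sawada-Kotera and Kaup-Kupershmidt Equations

We now use $U$ as the dependent variable and drop the normalization (3). Thus $X=-f$, and (4) reads

$$W_t-Kf=\nabla_0G-[W,G],\qquad \nabla_0=D-\operatorname{ad}(e-Uf). \tag{15}$$

The operator $\nabla_0$ commutes with every $\mathfrak s$-equivariant projection that is independent of $x$.

Let $\pi_0$ be the orthogonal projection onto $\mathfrak s$, and write $\pi_0G=pe+qh+rf$. Since $\operatorname{tr}(f[W,G])=0$, we have $\pi_0[W,G]=m_1h+m_2f$. Here $m_1$ and $m_2$ are constant multiples of $\operatorname{tr}(WG)$ and $\operatorname{tr}([e,W]G)$. The projection of (15) gives

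$$q=-\tfrac12Dp,\qquad r=Dq-Up-m_1,\qquad K=\mathcal Jp+Dm_1+m_2. \tag{16}$$

If $W=0$, then $K=\mathcal Jp$, and $p$ has weight at most four because $K$ has weight seven. Also $G=\pi_0G$ by (5), and $\mathfrak s$ acts irreducibly. So the equation has the form (2), and the pair is a symmetric power of

$$\psi_{xx}+U\psi=0,\qquad \psi_t=p\psi_x-\tfrac12(Dp)\psi. \tag{17}$$

Now let $W\ne0$. By the last paragraph of Section 3, we may choose $x$ so that $W=W(t)$.

**The time matrix.** Put $W_i=(\operatorname{ad}e)^iW$. These have degree $i-j$, satisfy $[f,W_i]=i(2j-i+1)W_{i-1}$, and span a module $V$ of spin $j$. Put $Q=[W,W_1]$, so that $[e,Q]=[W,W_2]$. The matrices $Q$ and $[W,Q]$ commute with $f$, so they have spins $2j-1$ and $3j-1$ when nonzero.

Direct calculation gives

$$\begin{aligned}&\nabla f=-h,\qquad \nabla^2f=-2e-2Uf+2jW,\qquad \nabla^3f=4Uh-2U_1f-2(j+1)W_1,\\&\nabla^4f\in2(j+1)(W_2+Q)+\mathfrak s+\langle W\rangle.\end{aligned}$$

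By (6), with $\gamma=-2(j+1)a\neq0$ and some function $\theta(x,t)$,

$$G\in X_0+(\gamma U_1+\theta U)W_1+\gamma U(W_2+Q)+\mathfrak s+\langle W\rangle, \tag{18}$$

where the last two terms vanish when all $U_k$ do. Setting all $U_k=0$ in (7) gives

$$[f,X_0]\in\mathfrak s+\langle W,W_1,W_2,W_3,Q,[e,Q],[W,Q]\rangle.$$

Since $\operatorname{ad}f$ is injective in positive degrees, this bounds the degrees in $X_0$. For $j\ge2$ they are at most $2$. For $j=1$, the degree-one part of $[f,X_0]$ lies in $\langle e,W_2\rangle\subset\ker\operatorname{ad}e$ and therefore vanishes. So in that case they are at most $1$.

Choose an equivariant projection $\pi_1$ onto $V$ that annihilates $\mathfrak s$ and depends only on $t$. Write

$$\pi_1G=\sum\theta_iW_i,\qquad \pi_1[W,G-\pi_0G]=\sum n_iW_i,\qquad \pi_1W_t=\omega W.$$

Below, $\equiv$ means equality up to a function of $x,t$. By (18),

$$\theta_1=\gamma U_1+\theta U+\tau(x,t),\qquad \theta_2\equiv\gamma U\ \ (j\ge1),\qquad \theta_i\equiv0\ \ (i\ge3).$$

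The part of $[W,G-\pi_0G]$ that depends on the $U_k$ is

$$(\gamma U_1+\theta U)Q+\gamma U\big([e,Q]+[W,Q]\big).$$

Comparing spins, all $n_i\equiv0$, with the following exceptions, in which $\kappa=\kappa(t)$:

- if $j=\frac12$, then $n_0\equiv\kappa\gamma U$;
- if $j=1$, then $n_0\equiv\kappa(\gamma U_1+\theta U)$ and $n_1\equiv\kappa\gamma U$.

The degree bounds also give $n_i=0$ for $i\ge3$ when $j\ge2$, and $n_2=0$ when $j=1$.

Since $[W,\pi_0G]=-pW_1-j(Dp)W$, the projection $\pi_1$ of (15) is

$$D\theta_i-\theta_{i-1}+(i+1)(2j-i)U\theta_{i+1}=\begin{cases}n_i,&2\le i\le2j,\\ n_1-p,&i=1,\\ n_0+\omega-jDp,&i=0,\end{cases} \tag{19}$$

with $\theta_{-1}=0$. Eliminating $\theta_0$ from the last two equations gives

$$(j+1)Dp=\omega+n_0-2jU\theta_1-D\big(D\theta_1+2(2j-1)U\theta_2-n_1\big). \tag{20}$$

Thus the variational derivative of $2jU\theta_1-n_0$ vanishes:

$$\gamma_x=2\theta,\qquad 2j\tau=\frac{\delta n_0}{\delta U}. \tag{21}$$

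**The possible spins.** We go through the values of $j$.

*Case $j=\frac32$.* Equation (19) with $i=3$ gives $\theta_2\equiv0$, contrary to $\gamma\ne0$.

*Case $j\ge\frac52$.* The equation $i=4$ gives $\theta_5=0$, and $i=5$ then gives $\theta_4=0$. But $i=3$ gives $\gamma=4(2j-3)\theta_4$, a contradiction.

*Case $j=2$.* The equations $i=4,3$ give $\theta_3=D\theta_4$ and $\theta_2=D\theta_3+4U\theta_4$, so $\theta_4=\gamma/4$. The equation $i=2$ gives $\theta=\frac52\gamma_x$. By (21), $\gamma_x=\theta=\tau=0$, and so $\theta_2=\gamma U$.

*Case $j=1$.* The equation $i=2$ is $\theta_1=D\theta_2$, so $\theta=\gamma_x$. By (21), $\gamma_x=\theta=\tau=0$. Hence $\theta_2-\gamma U$ depends only on $t$.

*Case $j=\frac12$.* Here $Q\ne0$. Otherwise $W$ and $W_1$ would be commuting nilpotent matrices, and their common kernel would be a nonzero proper invariant subspace. Projecting (15) onto the matrices of spin zero gives $(\gamma_x-\theta)UQ\equiv0$. By (21), $\gamma_x=\theta=0$ and $\tau=\kappa\gamma$.

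In the three surviving cases $a=a(t)$, and (20) integrates to

$$p=2a\big(U_2+(5j-2)U^2\big)+c(t)U+\sigma(x,t),\qquad c=0\ \text{ unless } j=1. \tag{22}$$

Invariance of the trace form and (18) give $\operatorname{tr}(WG)\equiv\gamma U\operatorname{tr}(WW_2)$ and $\operatorname{tr}(W_1G)\equiv\gamma U_1\operatorname{tr}(W_1^2)$. So $Dm_1+m_2\equiv s(t)U_1$ for some $s(t)$. Since $\mathcal Js=sU_1$, we may add $s$ to $\sigma$ and write (16) as

$$K=\mathcal Jp+m(x,t),$$

with $p$ of the form (22).

**The lowest-order terms.** The matrix $F$ does not contain $x$ explicitly. Put $\rho=\sigma_x$. The explicit $x$-derivative of (15) is $\nabla G_x=-(\mathcal J\rho+m_x)f$. Also

$$\nabla\big(\rho F-\tfrac12\rho_xh-\tfrac12\rho_{xx}f\big)=-(\mathcal J\rho)f+(j+1)\rho_xW.$$

Therefore $R=G_x-\rho F+\frac12\rho_xh+\frac12\rho_{xx}f$ satisfies

$$\nabla R=-m_xf-(j+1)\rho_xW.$$

The right side contains no $U_k$. So $R$ contains none, and $[f,R]=0$. By (12), $[e,R]=0$ as well. The component of degree $-j$ in $\mathfrak s^\perp$ is now $[R,W]=-(j+1)\sigma_{xx}W$.

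Suppose $\sigma_{xx}\ne0$, and fix a value of $x$. By (E3) there is a nonzero subspace, depending only on $t$, that is preserved by $\mathfrak s$ and annihilated by $W$. It is invariant and proper, which is impossible. Hence $\sigma_{xx}=0$.

Finally set all $U_k=0$ in (15). With $\Lambda=e+W$, we obtain

$$W_t-mf=\rho\Lambda+R-[\Lambda,X_0].$$

Multiply by $\Lambda$ and take the trace. Comparing degrees and using $\operatorname{tr}(eW)=0$ gives $\operatorname{tr}\Lambda^2=\operatorname{tr}(\Lambda W_t)=\operatorname{tr}(\Lambda R)=0$. Thus $m\operatorname{tr}(ef)=0$, and $m=0$.

So $K=\mathcal Jp$, with $p$ as in (22) and $\sigma=\sigma_1(t)x+\sigma_0(t)$. The change $\tilde x=s_1x+s_0$, $U=s_1^2\tilde U$, with $\dot s_1=\sigma_1s_1$ and $\dot s_0=\sigma_0s_1$, removes $\sigma$. A change of $t$ then makes $a=1$. Renaming $c$, we find for $j=1,\frac12,2$ respectively

$$U_t=U_5+10UU_3+20U_1U_2+30U^2U_1+c(t)(U_3+6UU_1), \tag{23}$$

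$$U_t=U_5+5UU_3+5U_1U_2+5U^2U_1, \tag{24}$$

$$U_t=U_5+20UU_3+50U_1U_2+80U^2U_1. \tag{25}$$

These are Lax's equation plus a multiple of the KdV flow, the Sawada-Kotera equation, and the Kaup-Kupershmidt equation. They have the form (2). Transforming their pair (17) back shows that the original equation has this form too.

**Counting the pairs.** An equation (2) has the pair (17), whose symmetric powers are irreducible by (E1). Comparing the coefficients of $u_5$, $uu_3$ and $u_1u_2$ gives $\alpha=(3A-B)/(10a)$.

Suppose that two different choices $U$ and $U+2\varphi$ both satisfy equations of the form (2). The tensor product of the two pairs has

$$F=e-(U+\varphi)f+\varphi\,(f^{(1)}-f^{(2)}),$$

where $f=f^{(1)}+f^{(2)}$ and $e=e^{(1)}+e^{(2)}$. This is (14) with $W\ne0$. By (E1), an invariant subspace is preserved by $f$, $h$ and $-2e+2W$. These generate $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, which acts irreducibly on $\mathbb C^2\otimes\mathbb C^2$. So this pair is irreducible, and the equation is equivalent to (23).

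Conversely, (23)–(25) have classical Lax pairs [13, 14] with spatial parts

$$\psi_{xx}+U\psi=\lambda\psi,\qquad \psi_{xxx}+U\psi_x=\lambda\psi,\qquad \psi_{xxx}+4U\psi_x+2U_1\psi=\lambda\psi.$$

In matrix form these are $F=\Lambda-Uf$, where $(\Lambda,f)$ is respectively

$$(E_{12}+\lambda E_{21},\ E_{21}),\qquad (E_{12}+E_{23}+\lambda E_{31},\ E_{32}),\qquad (E_{12}+E_{23}+\lambda E_{31},\ 2E_{21}+2E_{32}).$$

By (E1), they are irreducible for $\lambda\ne0$, and $\operatorname{tr}(f'')^N$ is a gauge invariant. It equals $-8\lambda$, $-6\lambda$ and $48\lambda$ respectively, so $\lambda$ cannot be removed. We have proved the following.

**Theorem.** *For an equation (1), exactly one of the following holds.*

*(a) No $U=\alpha u+\beta$ satisfies an equation of the form (2). Then every Lax pair, of any size and order, is fake.*

*(b) Some $U=\alpha u+\beta$ satisfies (2), but the equation is not equivalent to (23), (24) or (25). Then $U$ is unique, and there is exactly one irreducible Lax pair of each size $N\ge2$, namely the $(N-1)$-st symmetric power of (17). In particular, no irreducible pair has a non-removable parameter.*

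*(c) The equation is equivalent to (23), (24) or (25). Then it has a one-parameter family of mutually inequivalent irreducible Lax pairs.*

## 5 The Equation of Russo and Choudhury

The fifth-order equation of [5] is

$$u_t+a_1uu_3+a_2u_1u_2+a_3u^2u_1+a_4uu_1+a_5u_3+a_6u_5+a_7u+a_8u_1=0, \tag{26}$$

with $a_i=a_i(x,t)$. We assume $a_6\ne0$ and $(a_1,a_2,a_3)\ne0$. Substitute $U=\alpha u+\beta$ and

$$p=-(b_2u_2+b_1u_1+Su^2+\alpha bu+\sigma)$$

into (2). The monomials of weight seven give

$$b_2=2\alpha a_6,\qquad \alpha a_1=S+2\alpha b_2,\qquad \alpha a_2=3S+\alpha b_2,\qquad a_3=5S.$$

The monomials $u_4$, $u_1^2$, $uu_2$ and $u^3$ give

$$b_1=-3b_{2,x},\qquad S_x=\alpha b_{2,x},\qquad 3S_x-4\alpha b_{2,x}+\alpha_xb_2=0,\qquad 2\alpha S_x+\alpha_xS=0.$$

The middle two equations imply $a_{6,x}=0$ and $S_x=2a_6\alpha\alpha_x$. The last becomes $\alpha_x(S+4a_6\alpha^2)=0$. If $\alpha_x\ne0$, differentiating $S=-4a_6\alpha^2$ contradicts the formula for $S_x$. So $\alpha_x=S_x=b_1=0$.

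The remaining monomials $u_3,\,uu_1,\,u_1,\,u,\,u_2,\,u^2,\,1$ give, in this order,

$$\begin{aligned}
&a_5=\tfrac12b+4a_6\beta,\qquad a_4=3\alpha b+\tfrac45(2a_2-a_1)\beta,\qquad a_8=\tfrac32b_{xx}+2\beta b+\sigma,\\
&a_7=\alpha_t/\alpha+\tfrac12b_{xxx}+2\beta b_x+\beta_xb+2\sigma_x,\\
&3b_x+4a_6\beta_x=0,\qquad (2a_2-3a_1)\beta_x=0,\qquad \beta_t+\tfrac12\sigma_{xxx}+2\beta\sigma_x+\beta_x\sigma=0.
\end{aligned} \tag{27}$$

**Corollary 1.** *Equation (26) has a Lax pair that is not fake if and only if $a_1,a_2,a_3,a_6$ depend only on $t$,*

$$\alpha=\frac{3a_1-a_2}{10a_6}\ne0,\qquad a_3=\alpha(2a_2-a_1),$$

*and (27) holds for some functions $\beta,b,\sigma$ of $x$ and $t$.*

When $a_2\ne2a_1$, the first line of (27) determines $\beta,b,\sigma$, and the other lines are a direct test.

Next suppose that (26) is in case (c). Since $a_6=a_6(t)$, the new space variable is affine in $x$. So already in the original $x$ and $t$,

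$$-U_t=a_6(U_5+\bar AUU_3+\bar BU_1U_2+\bar CU^2U_1)+c(t)(U_3+6UU_1)+\bar\sigma U_1+2\bar\sigma_xU.$$

Here $\bar\sigma_{xx}=0$, the constants $\bar A,\bar B,\bar C$ are those of (23), (24) or (25), and $c=0$ in the last two cases. Also $2a_2\ne3a_1$, so $\beta_x=0$ by (27). Substituting $U=\alpha u+\beta$ gives

$$\begin{aligned}&a_1=\bar Aa_6\alpha,\qquad a_2=\bar Ba_6\alpha,\qquad a_3=\bar Ca_6\alpha^2,\qquad a_4=2\bar Ca_6\alpha\beta+6c\alpha,\qquad a_5=\bar Aa_6\beta+c,\\ &a_7=\alpha_t/\alpha+2\bar\sigma_x,\qquad a_8=\bar\sigma+\bar Ca_6\beta^2+6c\beta,\qquad \beta_t+2\bar\sigma_x\beta=0.\end{aligned}$$

Eliminating $\alpha,\beta,c,\bar\sigma$ yields the conditions below. For the converse, take $\beta=0$ and $c=a_5$ in the first case, and $\beta=a_5/(\bar Aa_6)$ and $c=0$ in the other two.

**Corollary 2.** *Equation (26) has an irreducible Lax pair with a non-removable parameter if and only if $a_1,\dots,a_6$ depend only on $t$, $a_1\ne0$,*

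$$a_{8,xx}=0,\qquad a_7=\Big(\ln\frac{a_1}{a_6}\Big)_t+2a_{8,x},\qquad a_1a_4=2a_3a_5,$$

*and $(a_2/a_1,\ a_3a_6/a_1^2)$ is $(2,\frac3{10})$, $(1,\frac15)$ or $(\frac52,\frac15)$. In the last two cases one also requires $(a_5/a_6)_t+2a_{8,x}\,a_5/a_6=0$.*

For coefficients that depend only on $t$, these are the three Painlevé cases discussed in [1].

The conditions of [5] are neither sufficient nor necessary for a pair that is not fake. They hold for every constant-coefficient equation with $a_2\ne3a_1$ and $a_7=0$, and most of these fail Corollary 1. In the other direction, for any function $\beta(x)$ the equation

$$\begin{aligned}u_t&+u_5+\tfrac{20}3uu_3+10u_1u_2+\tfrac{40}3u^2u_1+\tfrac{10}3\beta u_3+\tfrac{20}3\beta uu_1\\&-\big(2\beta_{xx}+\tfrac83\beta^2\big)u_1-\big(\tfrac23\beta_{xxx}+4\beta\beta_x\big)u=0\end{aligned}$$

satisfies (27) with $\alpha=1$, $b=-\frac43\beta$ and $\sigma=0$. It belongs to case (b). For nonconstant $\beta$ it violates the condition $\big(a_4/(a_2-3a_1)\big)_x=0$ of [5].

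## 6 Conclusions

We have determined which fifth-order equations of KdV type have an irreducible Lax pair, with no restriction on its size or order and no spectral parameter assumed. A function of $x$ that is compatible with a spectral parameter can always be removed by a point transformation. At most one arbitrary function of $t$ remains.

We have not treated the degenerate case $A=B=C=0$ or the other three examples of [5]. It would also be of interest to know at which higher orders two inequivalent irreducible pairs of the same size still force integrability.

## A Appendix: The Case $B=3A$

Let $\eta\equiv0$. Then $\mu=A$ and $Z=Y$. By (8) and (9), $Y'=\varepsilon X$, the matrix $Y$ commutes with $X$ and $X'$, and $[Y,X'']=-\varepsilon Y$. The Jacobi identity gives

$$[X,T]=-2\varepsilon Y,\qquad [Y,T]=0.$$

Suppose $A=0$, so that $C\ne0$. We have $[X,[X,X''']]=[X,Y''-T]=3\varepsilon Y$, and hence $[X,S_1]\in\langle Y\rangle$. The first equation of (10) gives $X'\in\langle X,Y\rangle$. Then $Y=[X,X']=0$, and (E2) is violated.

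Suppose $A\ne0$ and $\varepsilon\ne0$. Differentiating the relations above gives

$$[Y,T']=2\varepsilon^2Y,\qquad [Y,X''']=-2\varepsilon^2X-\varepsilon_xY.$$

Applying $\operatorname{ad}Y$ to (11) yields $X\in\langle Y\rangle$. Then $X'\in\langle X\rangle$, again contrary to (E2).

Suppose finally that $A\ne0$ and $\varepsilon=0$, and work in the gauge $\Lambda=0$. By (5), $Y=0$. So $X$ commutes with $X',X'',T$, and $[X,X''']=-T$. Applying $\operatorname{ad}X$ to (11) gives $[X',T]=\vartheta T$ with $\vartheta=-A/5$. It follows that $X''-T/\vartheta$ commutes with $X'$.

By (E3), $T$ annihilates the generalized eigenspace $\mathcal E$ of $X'$ for some eigenvalue $\lambda$. Therefore $X$, $X'$ and $X''$ preserve $\mathcal E$. For a section $\psi$ of $\mathcal E$, differentiating $(X'-\lambda)^N\psi=0$ shows that $(X'-\lambda)^N\psi_x\in\mathcal E$, and so $\psi_x\in\mathcal E$. Thus $\mathcal E$ is invariant. Hence $\mathcal E=\mathbb C^N$ and $T=0$.

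Now (11) gives $X'''\in\langle X,X',X''\rangle$. The span of $X,X',X''$ is therefore independent of $x$, and it is commutative. A common eigenvector spans an invariant line, a contradiction.

## B Appendix: Reduction to Irreducible Pairs

Let $(F,G)$ be any Lax pair. Work over the field of meromorphic functions, on an open set so small that further shrinking does not lengthen a composition series for $D-F$. Let the columns of $s$ be a basis of a minimal nonzero invariant subspace, so that $(D-F)s=-s\hat F$ for some matrix $\hat F$.

The operator $\mathcal T=D_t-G$ commutes with $D-F$. Hence the span of the columns of $s,\mathcal Ts,\dots,\mathcal T^is$ is invariant, and its quotient by the preceding span is a homomorphic image of the minimal subspace. Each quotient is therefore isomorphic to that subspace or zero. At the first zero quotient we have

$$\mathcal T^ks=\sum_{i<k}(\mathcal T^is)C_i,$$

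and the columns of the $\mathcal T^is$ with $i<k$ are independent. Apply $D-F$ and compare the coefficients of $\mathcal T^{k-1}s$. This gives

$$kD_t\hat F+DC_{k-1}-[\hat F,C_{k-1}]=0.$$

So $(\hat F,-C_{k-1}/k)$ is a Lax pair. The final span is preserved by both operators, and we repeat the argument on the quotient by it.

*Thus $F$ is gauge equivalent to a block triangular matrix, each of whose diagonal blocks is a scalar conserved density or the spatial matrix of an irreducible Lax pair.*
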